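\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Excisive functors, Mackey functors and the Snaith splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mb}{\mathbf}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fs}{\F_{\mathrm{surj}}^{\leq n}}
\newcommand{\B}{\mb{B}}
\newcommand{\E}{\mb{E}}
\newcommand{\Or}{\mb{O}}
\newcommand{\Sp}{\mb{Sp}}
\newcommand{\Top}{\mb{Top}}
\newcommand{\CMon}{\mb{CMon}}
\newcommand{\Mack}{\mb{Mack}}
\newcommand{\Poly}{\mb{Poly}_n}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Exc}{\Fun^{n\text{-exc}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Om}{\Omega^\infty}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\colim}{colim}
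\DeclareMathOperator*{\tcof}{tcof}

\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rec}[subsection]{Recollection}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{thm}[subsection]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Glasman's theorem that $n$-excisive functors from finite spectra to a stable $\infty$-category are equivalent to Mackey functors on finite sets of cardinality at most $n$ and surjections. Both categories restrict to functors on spans of finite sets, and we compute that both restrictions have Goodwillie's $P_n$ as their adjunction unit. On one side this is the fact that a connected commutative monoid is group complete. On the other it is the triangular matrix behind the Snaith splitting. The target category need not be presentable.
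\end{abstract}

\section{Introduction}

The purpose of this paper is to prove Glasman's classification of polynomial functors on the category $\Sp^\omega$ of finite spectra \cite{Gla16} directly from the construction of the Taylor tower.

Fix $n \geq 0$, and let $\Or = \Fs$ be the category of surjections between sets with at most $n$ elements, the empty set included. Let $\F_\Or$ be its finite coproduct completion. A \emph{Mackey functor} on $\Or$ with values in a stable $\infty$-category $\E$ is a functor from the $\infty$-category of spans
\[ \B_n := A^{eff}(\F_\Or) \]
to $\E$ that preserves finite direct sums. These form an $\infty$-category $\Mack(\Or, \E)$.

\begin{thm}[Glasman; see Theorem \ref{thm:main}]
For every stable $\infty$-category $\E$ there is an explicit equivalence
\[ \Mack(\Fs, \E) \simeq \Exc(\Sp^\omega, \E). \]
If $M$ corresponds to $G$, then $M(U)$ is the cross effect $\cross_U G(\Sph, \dots, \Sph)$.
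\end{thm}

The idea is as follows. The category $\B = A^{eff}(\F)$ of spans of finite sets maps to $\Sp^\omega$ and to $\B_n$, by
\[ j(S) = \Si_+ S \qquad \text{and} \qquad \phi(S) = \coprod_{U \subseteq S,\ |U| \leq n} U. \]
This gives two conservative restriction functors
\[ \Mack(\Or, \E) \xrightarrow{\ \phi^*\ } \Fun(\B, \E) \xleftarrow{\ j^*\ } \Exc(\Sp^\omega, \E). \]
For presentable $\E$ they preserve colimits and have left adjoints, so it is enough to understand the two units. A functor $F : \B \to \E$ has a prolongation $\wh{F}$ to pointed spaces, and we show that each unit is given on finite sets by $\wh{F} \to P_n \wh{F}$. For $j^*$, the reason is that $P_n$ only sees connected spaces, where free commutative monoids need no group completion. For $\phi^*$, the reason is that summing over subsets, as $\phi$ does, is the formula for the James--Hopf maps in the Snaith splitting. It follows formally that $\phi^*$ and $j^*$ are fully faithful with the same image.

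Section \ref{sec:prol} defines the prolongation and states the standard facts we use about commutative monoids and $P_n$. Sections \ref{sec:exc} and \ref{sec:mack}, which are independent of each other, compute the units for $j^*$ and $\phi^*$. Section \ref{sec:synth} deduces the theorem.

We turn to earlier work. The algebraic prototype of the theorem is due to Baues, Dreckmann, Franjou and Pirashvili \cite{BDFP}. Glasman's proof, given for presentable $\E$, composes six equivalences. These rest on a theory of free semiadditive categories, a procedure for adjoining complementary summands, a theorem on extending Mackey functors by zero, a combinatorial analysis of cubes, and two extension theorems proved by recollement from the classification of homogeneous functors. The passage from additive to stable categories was later treated in general by Barwick, Glasman, Mathew and Nikolaus \cite[\S 2]{BGMN}. A second proof was given by Barthel, Hilman and Konovalov \cite{BHK}. They introduce subdiagonal functors of several variables, assemble them into a parametrized category, and identify it by a stratification induction. They obtain a symmetric monoidal equivalence, together with multivariable and parametrized results that we do not address. They also report work in progress of Nielsen on another approach to the monoidal statement. The proof below uses none of these results or constructions.

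Several of our ideas are borrowed. The category $\Fun(\B, \E)$ is a stage in Glasman's chain, our $\phi$ is a truncation of his, and he too computes Kan extensions by precomposing with a right adjoint. That excisive functors are determined on connective or connected objects is an observation of Brantner; see \cite{BM} and \cite{Aro}. Lemma \ref{lem:cons} is a case of a lemma in \cite[\S 2]{BGMN}, and we prove it by Goodwillie's cross effect argument \cite[\S 3]{Goo03}. The stable splitting of $\Om\Si K$ is due to Kahn and Snaith \cite{Kah, Sna}, and its proof by James--Hopf maps can be found in \cite{CMT}. Its relation to Taylor towers goes back to Goodwillie \cite{Goo03}. We reprove the little we need of it. Our contribution is to recognize this splitting in the functor $\phi$, and to see that this suffices to prove the theorem.

As for conventions, categories are $\infty$-categories. We write $\F$ and $\F_*$ for finite sets and finite pointed sets, $\Top$ and $\Top_*$ for spaces and pointed spaces, and $A^{eff}$ for the category of spans \cite{Bar17}. Excisive functors are not assumed to be reduced. Until Section \ref{sec:synth}, $\E$ is stable and presentable, and $X \otimes e$ denotes the tensor of a spectrum $X$ with $e \in \E$.

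\section{Commutative monoids and prolongation}\label{sec:prol}

This section contains background and one definition.

\begin{rec}\label{rec:cmon}
Let $\CMon$ be the category of commutative monoids in spaces. It is semiadditive, and its forgetful functor to $\Top$ is conservative and preserves sifted colimits. The free commutative monoid on a space $X$ is $\coprod_k X^k_{h\Sigma_k}$ \cite[\S\S 3.1.3, 3.2.3]{HA}. If $\mb{A}$ is semiadditive, the forgetful functor induces an equivalence between finite-product-preserving functors $\mb{A} \to \CMon$ and $\mb{A} \to \Top$ \cite[\S 2]{GGN}. The functor $\Om : \Sp \to \CMon$ has a left adjoint $(-)^\gp$, and the unit $N \to \Om N^\gp$ is an equivalence when $\pi_0 N$ is a group \cite[\S 5.2.6]{HA}.
\end{rec}

Let $C : \Top_* \to \CMon$ be left adjoint to the forgetful functor. Thus $C(X_+)$ is the free commutative monoid on $X$, and composing adjoints gives $C(K)^\gp \simeq \Si K$.

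\begin{lem}[Barratt--Priddy--Quillen]\label{lem:conn}
If $K$ is connected, then $C(K) \to \Om\Si K$ is an equivalence.
\end{lem}
\begin{proof}
Write $K$ as the realization of a simplicial pointed set with one vertex. Since $C$ preserves realizations and $C(*) = *$, the monoid $C(K)$ is connected. In particular $\pi_0 C(K)$ is a group.
\end{proof}

The mapping space $\Map_\B(*, T)$ is the groupoid of finite sets over $T$, which is the free commutative monoid $C(T_+)$. Every object of $\B$ is a direct sum of copies of $*$, so $\Map_\B(*, -)$ identifies $\B$ with the full subcategory of $\CMon$ on the objects $C(T_+)$. We make this identification. Then $C$ restricts to a functor $\F_* \to \B$, and group completion restricts to a functor
\[ j : \B \to \Sp^\omega, \qquad j(T) = \Si_+ T. \]

The subcategories $\B \subseteq \CMon$ and $\F_* \subseteq \Top_*$ consist of compact projective generators and are closed under finite coproducts. Hence, in both cases, left Kan extension is an equivalence from $\E$-valued functors on the subcategory to sifted-colimit-preserving functors on the whole category \cite[5.5.8.15, 5.5.8.22]{HTT}.

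\begin{dfn}
For $F : \B \to \E$, let $\ol{F} : \CMon \to \E$ be its left Kan extension. The \emph{prolongation} of $F$ is
\[ \wh{F} := \ol{F} \circ C : \Top_* \to \E. \]
Let $\Poly \subseteq \Fun(\B, \E)$ be the full subcategory of those $F$ for which $\wh{F}$ is $n$-excisive.
\end{dfn}

The functor $\wh{F}$ preserves sifted colimits and satisfies $\wh{F}(T_+) = F(T)$. The assignment $F \mapsto \wh{F}$ preserves colimits.

\begin{rec}\label{rec:calc}
Let $\mb{C}$ be a pointed category with finite colimits. A functor $G : \mb{C} \to \E$ is \emph{$n$-excisive} if it sends strongly cocartesian $(n+1)$-cubes to cartesian cubes. As $\E$ is stable, cartesian cubes are those with zero total cofiber \cite[1.2.4.13]{HA}. The universal map from any $G$ to an $n$-excisive functor is
\[ G \to P_n G = \colim_k T_n^k G, \qquad T_n G(X) = \lim_{\emptyset \neq U \subseteq \{0, \dots, n\}} G(X * U), \]
where the join $X * U$ is a coproduct of $|U| - 1$ copies of $\Sigma X$; see \cite[\S 1]{Goo03} and \cite[\S 6.1.1]{HA}. We use four facts, of which the first three are immediate from these descriptions.
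\begin{enumerate}
\item[(a)] $P_n$ preserves colimits, and $n$-excisive functors are closed under colimits and extensions. In particular, $\Poly$ is closed under colimits.
\item[(b)] If $v$ preserves finite colimits, then $P_n(G \circ v) \simeq (P_n G) \circ v$ under $G \circ v$.
\item[(c)] For $\mb{C} = \Top_*$, the functor $P_n$ inverts every map that is an equivalence on connected spaces.
\item[(d)] If a functor of $k$ variables is reduced and $1$-excisive in each variable, then its diagonal is $k$-excisive and is annihilated by $P_m$ for $m < k$ (\cite[\S 3]{Goo03}, \cite[\S 6.1.3]{HA}).
\end{enumerate}
\end{rec}

\section{Calculus on sums of spheres}\label{sec:exc}

Here we study the restriction functor
\[ j^* : \Exc(\Sp^\omega, \E) \to \Fun(\B, \E). \]
It preserves colimits by \ref{rec:calc}(a). Its left adjoint is $L = P_n j_!$, where $j_!$ is left Kan extension.

\begin{prop}\label{prop:junit}
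For $F : \B \to \E$ we have $LF \simeq P_n(\ol{F} \circ \Om)|_{\Sp^\omega}$. The value of the unit $F \to j^* L F$ at a finite set $T$ is, naturally in $F$, the map
\[ \wh{F}(T_+) \to (P_n \wh{F})(T_+). \]
\end{prop}
\begin{proof}
By adjunction, maps $j(T) \to X$ are the same as maps $C(T_+) \to \Om X$. The pointwise formula for Kan extensions therefore gives $j_! F \simeq \ol{F} \circ \Om$, with unit obtained by applying $\ol{F}$ to $C(T_+) \to \Om\Si_+ T$. By \ref{rec:calc}(b), $LF$ is as stated, and the unit $F \to j^* L F$ at $T$ is the value at $T_+$ of the composite
\[ \wh{F} = \ol{F} C \xrightarrow{\ \alpha\ } \ol{F}\Om\Si \longrightarrow P_n(\ol{F}\Om\Si). \]
Lemma \ref{lem:conn} says that $\alpha$ is an equivalence on connected spaces. So $P_n \alpha$ is an equivalence by \ref{rec:calc}(c), and it identifies this composite with $\wh{F} \to P_n \wh{F}$.
\end{proof}

It remains to see that $j^*$ is conservative. Write $\tcof$ for the total cofiber of a cube, and put
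\[ \cross_m G(X_1, \dots, X_m) = \tcof_{V \subseteq \{1, \dots, m\}} G\Big( \bigoplus_{i \in V} X_i \Big). \]
Since $\E$ is stable, this agrees with the definition of the cross effect as a total fiber.

\begin{lem}\label{lem:cons}
Let $\E_0 \subseteq \E$ be a full stable subcategory closed under equivalences, and let $G : \Sp^\omega \to \E$ be $n$-excisive. If $G \circ j$ takes values in $\E_0$, then so does $G$. In particular, $j^*$ is conservative.
\end{lem}
\begin{proof}
Let $(*_m)$ be the assertion that $\tcof G(\mathcal{X}) \in \E_0$ for every strongly cocartesian $m$-cube $\mathcal{X}$. We know $(*_{n+1})$ and want $(*_0)$. Assume $(*_{m+1})$.

We first show that $\cross_m G$ takes values in $\E_0$. By hypothesis it does so at $(\Sph, \dots, \Sph)$. Fix all variables but the $i$th, and call the resulting reduced functor $c$. A cofiber sequence $Y' \to Y \to Y''$ is a pushout square with one corner zero. Its direct sum with the arrows $0 \to X_l$, for $l \neq i$, is a strongly cocartesian $(m+1)$-cube. The total cofiber of $G$ on this cube is the total cofiber of $c$ on the square, and it lies in $\E_0$. So if two of $c(Y')$, $c(Y)$, $c(Y'')$ lie in $\E_0$, then so does the third. Every finite spectrum is built from $\Sph$ by finitely many fibers and cofibers, so the claim follows one variable at a time.

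Now let $\mathcal{X}$ be a strongly cocartesian $m$-cube, and set $\mathcal{Y}(V) = \mathcal{X}(V)/\mathcal{X}(\emptyset)$. Then $\mathcal{Y}(V) \simeq \bigoplus_{i \in V} \mathcal{Y}(\{i\})$, so $\tcof G(\mathcal{Y})$ is a value of $\cross_m G$ and lies in $\E_0$. The map $\mathcal{X} \to \mathcal{Y}$ is a strongly cocartesian $(m+1)$-cube, so the cofiber of $\tcof G(\mathcal{X}) \to \tcof G(\mathcal{Y})$ lies in $\E_0$ too. This proves $(*_m)$.

For the last assertion, take $\E_0 = 0$ and let $G$ be the cofiber of a map inverted by $j^*$.
\end{proof}

\section{Mackey functors and the Snaith splitting}\label{sec:mack}

We now construct $\phi$ and make the corresponding computation for $\phi^*$. Regard $\F_\Or$ as the category of presheaves of sets on $\Or$ that are finite coproducts of representables $y(U)$. The representable summands of such a presheaf are its connected components.

\begin{dfn}
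For a finite set $S$, let $\phi(S)$ be the presheaf sending $A \in \Or$ to the set of all functions $A \to S$. Sorting functions by their images gives
\[ \phi(S) = \coprod_{U \subseteq S,\ |U| \leq n} y(U) \ \in\ \F_\Or. \]
\end{dfn}

As a functor to presheaves, $\phi$ visibly preserves finite limits. A pullback $y(U) \times_{y(Z)} y(V)$ is the union of those summands of $\phi(U \times_Z V)$ whose indexing subsets surject onto $U$ and $V$. So $\F_\Or$ is closed under pullbacks of presheaves. The category $\B_n$ is therefore defined, and it is semiadditive with direct sums given by disjoint unions \cite[Proposition 4.3]{Bar17}. Applying $\phi$ to spans gives a functor $\phi : \B \to \B_n$, and hence
\[ \phi^* : \Mack(\Or, \E) \to \Fun(\B, \E), \qquad (\phi^* M)(S) = \bigoplus_{U \subseteq S,\ |U| \leq n} M(U). \]
Colimits of Mackey functors are computed pointwise, so $\phi^*$ preserves colimits. It is conservative because $M(U)$ is a summand of $(\phi^* M)(U)$.

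The category $\Fun(\B, \E)$ is generated under colimits by the functors
\[ h_{S,e} = \Si_+ \Map_\B(S, -) \otimes e, \qquad S \in \F,\ e \in \E. \]

\begin{lem}\label{lem:yoneda}
The functor $\phi^*$ has a left adjoint $\phi_!$, and
\[ \phi_! h_{S,e} \simeq \Map_{\B_n}(\phi S, -)^\gp \otimes e. \]
The unit at $h_{S,e}$ is induced by $\phi : \Map_\B(S, T) \to \Map_{\B_n}(\phi S, \phi T)$.
\end{lem}
\begin{proof}
The displayed functor preserves direct sums. By adjunction, maps from it to a Mackey functor $M$ are maps $\Map_{\B_n}(\phi S, -) \to \Map_\E(e, M(-))$ of $\CMon$-valued functors. Both of these preserve finite products, so by \ref{rec:cmon} we may forget the monoid structures. By the Yoneda lemma the space of such maps is then
\[ \Map_\E(e, M(\phi S)) \simeq \Map(h_{S,e}, \phi^* M), \]
by evaluation at the identity of $\phi S$. This proves both assertions for the generators. The class of $F$ for which $\Map(F, \phi^*(-))$ is corepresentable is closed under colimits, so $\phi_!$ exists.
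\end{proof}

Fix $S$ and $e$. The space $W(T) := \Map_\B(S, T)$ is the groupoid of finite sets $A$ over $S \times T$. Let $W_k(T) \simeq (S \times T)^k_{h\Sigma_k}$ be the part where $|A| = k$, and let $W_{\leq k}(T)$ be the part where $|A| \leq k$.

\begin{lem}\label{lem:tri}
For every finite set $T$, the composite
\[ \Si_+ W_{\leq n}(T) \otimes e \longrightarrow h_{S,e}(T) \longrightarrow (\phi^* \phi_! h_{S,e})(T) \]
is an equivalence.
\end{lem}
\begin{proof}
The monoid $\Map_{\B_n}(\phi S, \phi T)$ is the groupoid of objects of $\F_\Or$ over $\phi S \times \phi T = \phi(S \times T)$, under disjoint union. Decomposition into connected components shows that it is free on the subgroupoid of representable objects. A map $y(A) \to \phi(S \times T)$ is a function $A \to S \times T$, so this subgroupoid is $W_{\leq n}(T)$. Thus
\[ \Map_{\B_n}(\phi S, \phi T)^\gp \simeq \Si_+ W_{\leq n}(T) = \bigoplus_{k \leq n} \Si_+ W_k(T). \]
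By Lemma \ref{lem:yoneda}, our composite is obtained by tensoring an endomorphism of this spectrum with $e$. On $W_k(T)$, for $k \leq n$, that endomorphism is induced by the functor
\[ A \longmapsto \phi(A) = y(A) \amalg \coprod_{A' \subsetneq A} y(A'), \]
and this decomposition is natural in $A \in W_k(T)$. The first term induces the inclusion of the summand $\Si_+ W_k(T)$. The second induces a map that factors through $\Si_+ W_{\leq k-1}(T)$. The matrix of the endomorphism is therefore triangular with identities on the diagonal.
\end{proof}

\begin{prop}\label{prop:phiunit}
For every $F : \B \to \E$, the unit $F \to F' := \phi^* \phi_! F$ exhibits $\wh{F'}$ as $P_n \wh{F}$. That is, $F' \in \Poly$ and $P_n \wh{F} \to P_n \wh{F'}$ is an equivalence.
\end{prop}
\begin{proof}
All the functors involved preserve colimits in $F$, so we may take $F = h_{S,e}$. Restrict $W$ along $C : \F_* \to \B$. A pointed map $T_+ \to T'_+$ acts on $A \in W(T)$ by discarding the elements that are sent to the basepoint and relabelling the rest. This does not increase $|A|$, so each $W_{\leq k}$ is a subfunctor of $W$ on $\F_*$. Let $Q_k : \Top_* \to \E$ be the sifted-colimit-preserving extension of $\Si_+ W_{\leq k} \otimes e$, with $Q_{-1} = 0$. Then $\wh{F} \simeq \colim_k Q_k$.

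We identify the layers of this filtration. For $K = T_+ \in \F_*$, the unit $K \to C(K)$ gives a natural pointed map
\[ S_+ \wedge K = \bigvee_S K \longrightarrow \prod_S C(K) \simeq W(T), \]
which sends $(s,t)$ to the one-element set over $(s,t)$. Adding $k$ such elements in the commutative monoid $W(T)$ gives a map
\[ (S_+ \wedge K)^k_{h\Sigma_k} \longrightarrow W_{\leq k}(T), \]
again natural in $K \in \F_*$. The tuples containing the basepoint form a subfunctor, which is carried into $W_{\leq k-1}(T)$. The remaining components form $(S \times T)^k_{h\Sigma_k}$, which is carried to $W_k(T)$ by an equivalence. Passing to quotients, we obtain a natural equivalence
\[ \big( \Si (S_+ \wedge K)^{\wedge k} \otimes e \big)_{h\Sigma_k} \simeq Q_k(K)/Q_{k-1}(K). \]
Both sides preserve sifted colimits in $K$, so this equivalence extends from $\F_*$ to $\Top_*$.

By \ref{rec:calc}(a) and (d), the $k$th layer is $n$-excisive if $k \leq n$ and is annihilated by $P_n$ if $k > n$. Hence $Q_n$ is $n$-excisive and $P_n$ inverts $Q_n \to \wh{F}$. Finally, the composite
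\[ Q_n \to \wh{F} \to \wh{F'} \]
is a map of sifted-colimit-preserving functors, and Lemma \ref{lem:tri} says that it is an equivalence on $\F_*$. So it is an equivalence, and both assertions follow.
\end{proof}

\section{Synthesis}\label{sec:synth}

The two computations are combined by means of a formal criterion.

\begin{lem}\label{lem:formal}
Let $R : \mb{C} \to \mb{D}$ be a functor between cocomplete categories with a left adjoint $\Lambda$, and let $\mb{P} \subseteq \mb{D}$ be a full subcategory closed under equivalences and colimits. Suppose that
\begin{enumerate}
\item[(i)] $R$ is conservative and preserves colimits;
\item[(ii)] $R \Lambda F \in \mb{P}$ for every $F \in \mb{D}$;
\item[(iii)] the unit $F \to R \Lambda F$ is an equivalence for every $F \in \mb{P}$.
\end{enumerate}
Then $R$ is fully faithful with essential image $\mb{P}$.
\end{lem}
\begin{proof}
By (i) and the Barr--Beck--Lurie theorem \cite[\S 4.7.3]{HA}, every $X \in \mb{C}$ is a geometric realization of objects in the image of $\Lambda$. So $RX \in \mb{P}$ by (ii). By (iii) and a triangle identity, $R$ inverts the counit $\Lambda R X \to X$, which is therefore an equivalence. Thus $R$ is fully faithful, and its image is all of $\mb{P}$ by (iii).
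\end{proof}

\begin{thm}\label{thm:main}
Let $\E$ be a stable $\infty$-category. There is an equivalence
\[ \Mack(\Fs, \E) \xrightarrow{\ \sim\ } \Exc(\Sp^\omega, \E), \qquad M \mapsto G_M, \]
with $G_M \circ j \simeq M \circ \phi$ naturally in $M$, and $M(U) \simeq \cross_U G_M(\Sph, \dots, \Sph)$ for $U \in \Fs$. If $\E$ is presentable, then
\[ G_M \simeq P_n\big( \ol{M \circ \phi} \circ \Om \big), \]
and the inverse equivalence is $G \mapsto \phi_!(G \circ j)$.
\end{thm}
\begin{proof}
Suppose first that $\E$ is presentable. We apply Lemma \ref{lem:formal} to $\phi^*$ and to $j^*$, each time with $\mb{P} = \Poly$. Condition (i) was checked for $j^*$ in Section \ref{sec:exc} and for $\phi^*$ in Section \ref{sec:mack}.

For $\phi^*$, conditions (ii) and (iii) are immediate from Proposition \ref{prop:phiunit}. For $j^*$, condition (iii) is immediate from Proposition \ref{prop:junit}. To check (ii), let $F' = \phi^* \phi_! F$. The map $j^* L F \to j^* L F'$ is given at $T$ by $(P_n \wh{F})(T_+) \to (P_n \wh{F'})(T_+)$, which is an equivalence by Proposition \ref{prop:phiunit}. Since $F' \in \Poly$, condition (iii) gives
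\[ j^* L F \simeq j^* L F' \simeq F' \in \Poly. \]
We conclude that there are equivalences
\[ \Mack(\Or, \E) \xrightarrow[\sim]{\ \phi^*\ } \Poly \xleftarrow[\sim]{\ j^*\ } \Exc(\Sp^\omega, \E), \]
with inverses $\phi_!$ and $L$. Put $G_M = L \phi^* M$. The formula for $G_M$ comes from Proposition \ref{prop:junit}.

Next let $U \in \Or$. The cross effect $\cross_U G_M(\Sph, \dots, \Sph)$ is the total cofiber of the cube
\[ V \longmapsto G_M(jV) \simeq M(\phi V) = \bigoplus_{Z \subseteq V} M(Z), \qquad V \subseteq U, \]
whose maps are the summand inclusions. This is a direct sum of cubes, one for each $Z \subseteq U$. If $Z \neq U$, the corresponding cube is constant in the direction of any element of $U \setminus Z$, so its total cofiber vanishes. The cube for $Z = U$ has total cofiber $M(U)$.

Finally, let $\E$ be any stable category. Enlarging the universe if necessary, we may suppose that it is small. It is then a full stable subcategory of the presentable stable category $\mathrm{Ind}(\E)$ \cite[1.1.3.6]{HA}, for which the theorem is proved. If $M$ takes values in $\E$, then so does $G_M \circ j \simeq M \circ \phi$, and hence so does $G_M$ by Lemma \ref{lem:cons}. If $G_M$ takes values in $\E$, then so does $M$, by the cross effect formula. So the equivalence for $\mathrm{Ind}(\E)$ restricts to one for $\E$.
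\end{proof}

The following table locates the verification of each hypothesis of Lemma \ref{lem:formal}.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Functor} & \textbf{(i)} & \textbf{(ii)} & \textbf{(iii)} \\
\hline
$\phi^*$ & start of Section \ref{sec:mack} & \ref{prop:phiunit} & \ref{prop:phiunit} \\
\hline
$j^*$ & \ref{rec:calc}(a), \ref{lem:cons} & \ref{prop:junit}, \ref{prop:phiunit} & \ref{prop:junit} \\
\hline
\end{tabular}
\end{center}

\begin{rem}
Since $G_M(0) \simeq M(\emptyset)$, reduced functors correspond to Mackey functors that vanish on the empty set. This is the form in which the theorem is stated in \cite{BHK}.
\end{rem}

\begin{rem}
For $\E = \Sp$, the proof also shows that the equivalence respects Day convolution, as was proved for reduced functors in \cite{BHK}. Cartesian product of sets makes $\B$ symmetric monoidal. The functor $\phi : \B \to \B_n$ is symmetric monoidal because $\phi$ preserves finite products. So is $j$, being the Yoneda functor from $\B$ to the category of additive spectral presheaves on $\B$, which is $\Sp$ with its smash product. The tensor products on the two sides of Theorem \ref{thm:main} are by definition localizations of Day convolution, so $\phi_!$ and $L$ are symmetric monoidal. We have shown that they are localizations of $\Fun(\B, \Sp)$ at the same class of maps. The claim follows from the universal property of symmetric monoidal localization \cite[4.1.7.4]{HA}.
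\end{rem}

\begin{thebibliography}{BGMN21}

\bibitem[Aro25]{Aro} G.~Arone, \emph{Polynomial functors from free groups to a stable $\infty$-category}, arXiv:2504.04114.

\bibitem[Bar17]{Bar17} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. 304 (2017), 646--727.

\bibitem[BDFP01]{BDFP} H.-J.~Baues, W.~Dreckmann, V.~Franjou and T.~Pirashvili, \emph{Foncteurs polynomiaux et foncteurs de Mackey non lin\'eaires}, Bull. Soc. Math. France 129 (2001), 237--257.

\bibitem[BGMN21]{BGMN} C.~Barwick, S.~Glasman, A.~Mathew and T.~Nikolaus, \emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem[BHK26]{BHK} T.~Barthel, K.~Hilman and N.~Konovalov, \emph{On the universality of multiexcisive functors}, arXiv:2604.02232.

\bibitem[BM19]{BM} L.~Brantner and A.~Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[CMT78]{CMT} F.~R.~Cohen, J.~P.~May and L.~R.~Taylor, \emph{Splitting of certain spaces $CX$}, Math. Proc. Cambridge Philos. Soc. 84 (1978), 465--496.

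\bibitem[GGN15]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015), 3107--3153.

\bibitem[Gla16]{Gla16} S.~Glasman, \emph{Goodwillie calculus and Mackey functors}, arXiv:1610.03127.

\bibitem[Goo03]{Goo03} T.~G.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003), 645--711.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Kah78]{Kah} D.~S.~Kahn, \emph{On the stable decomposition of $\Omega^\infty S^\infty A$}, in Geometric Applications of Homotopy Theory II, Lecture Notes in Math. 658, Springer, 1978, 206--214.

\bibitem[Sna74]{Sna} V.~P.~Snaith, \emph{A stable decomposition of $\Omega^n S^n X$}, J. London Math. Soc. (2) 7 (1974), 577--583.

\end{thebibliography}

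\end{document}
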